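# Exact minimax rates for private estimation of transport maps, without smoothness of the densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors and in every dimension, the minimax risk for estimating a smooth optimal transport map under central and local differential privacy. Lalanne, Rodríguez-Vítores, Iutzeler and Loubes assume that both densities are smooth, and their bounds have gaps in dimensions one and two. We show that smoothness of the map alone suffices, and we close the remaining gaps. For smooth maps this improves the best known privacy term by a power of $n\varepsilon$ and, for $d\ge2$, proves a conjecture of Lalanne, Iutzeler, Loubes and Chhor. The main tool is a new stability inequality: a $C^\alpha$ transport map is determined up to $O(N^{-\alpha})$ by the Fourier coefficients of its marginals at frequencies at most $N$, even if the marginal densities are merely bounded.

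## 1. Setting and results

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$ be a compact convex set of volume one, for example $[0,1]^d$. For $t=m+r$ with $m\in\mathbb N_0$ and $r\in(0,1]$, the $C^t$ norm is the sum of the sup norms of the derivatives of order at most $m$ and the $r$-Hölder seminorms of those of order $m$. Fix
$$s>0,\qquad \alpha=s+1,\qquad M>\max(1,\|\mathrm{id}\|_{C^\alpha(\Omega)}).$$
Constants, including those in $\lesssim$ and $\asymp$, depend only on $d,s,M,\Omega$.

A pair $(P,Q)$ is *admissible* if:

- $P$ has a density $p$ on $\Omega$ with $M^{-1}\le p\le M$;
- $Q=T_\#P$, where $T=\nabla\phi$, $\phi\in C^2(\Omega)$, $|T|\le M$ and $M^{-1}I\preceq\nabla^2\phi\preceq MI$.

Then $T$ is the optimal map for the quadratic cost, and $Q$ has a density $q\le M^{d+1}$. We normalize $\int_\Omega\phi=0$. We consider three classes of admissible pairs.

- **Smooth densities, $\mathcal D$:** $T(\Omega)=\Omega$ and $\|p\|_{C^s},\|q\|_{C^s}\le M$.
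- **Smooth map, $\mathcal T$:** $\|T\|_{C^\alpha}\le M$. The densities may be discontinuous, and the support of $Q$ is unknown.
- **Either one, $\mathcal U$:** the union of $\mathcal D$ and $\{(P,Q)\in\mathcal T:T(\Omega)=\Omega\}$.

We observe $n$ independent points from each of $P$ and $Q$. The risk of an estimator is $\mathbb E\|\hat T-T\|^2_{L^2(P)}$. There are two privacy models.

- **Central.** The estimator is $(\varepsilon,\delta)$-differentially private (DP) under replacement of one observation. Put $\nu=n\varepsilon$.
- **Local.** The $2n$ individuals report once each, in a fixed order, through $\varepsilon$-DP channels that may depend on earlier reports. Put $\nu=\sqrt n\,\varepsilon$.

### 1.2 Best previous results

The private transport results below are for $\delta=0$ and the cube.

**Smooth densities.** The main theorem of [LRIL] concerns $\mathcal D$, up to the naming of constants. That paper proves the lower bound
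$$n^{-1}+n^{-2\alpha/(2s+d)}+\nu^{-2\alpha/(s+d)}$$
and attains it for $d\ge3$. Its upper bounds lose polylogarithmic factors for $d=2$, and for $d=1$ in the central model. They lose a power of $\nu$ for $d=1$ in the local model. Liu, Chang and Hu [LCH] have since settled this last case: the rate is $\nu^{-2}\log^2\nu$.

**Smooth maps.** The assumption defining $\mathcal T$ is that of Hütter and Rigollet [HR], who found the non-private rate up to logarithmic factors. Under central privacy, [LILC] proved an upper bound with privacy term
$$\nu^{-2\alpha/(2\alpha+d)}\quad\text{(up to logarithms)},$$
and a lower bound with privacy term $\nu^{-2\alpha/(\alpha+d-1)}$. They conjectured that the lower bound is the truth. The results of [LRIL] do not settle this, since a smooth map need not have smooth marginals: take $T=\mathrm{id}$ and any admissible $P$. I know of no upper bound exploiting map smoothness alone in the local model.

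**No privacy.** Even on $\mathcal D$, the bounds of [MBNW, BM] leave a logarithmic gap for $d=2$.

### 1.3 New results

Define
$$r_n=\begin{cases}n^{-1}&d=1,\\ n^{-1}\log n&d=2,\\ n^{-2\alpha/(2s+d)}&d\ge3,\end{cases}
\qquad
\Pi=\begin{cases}\nu^{-2\alpha/(s+d)}&d\ge2,\text{ both models},\\ \nu^{-2}\log^2\nu\cdot\min\{\log\nu,\log(e\varepsilon/\delta)\}&d=1,\text{ central},\\ \nu^{-2}\log^2\nu&d=1,\text{ local}.\end{cases}$$
For $\delta=0$ the middle entry of $\Pi$ is $\nu^{-2}\log^3\nu$.

**Theorem 1.** Let $0<\varepsilon\le1$ and $0\le\delta\le\varepsilon$, and let $\min(n,\nu)$ exceed a constant. On each of $\mathcal D$, $\mathcal T$ and $\mathcal U$, and in both privacy models,
$$\inf_{\hat T}\sup_{(P,Q)}\mathbb E\|\hat T-T\|_{L^2(P)}^2\asymp r_n+\Pi .$$
The same private release serves all three classes. In the local model it is non-interactive, and its upper bound holds for every $\varepsilon>0$. Without privacy, or with central $\varepsilon\ge1$, the minimax risk on each class is $\asymp r_n$.

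This improves on previous work in four ways.

1. The hypothesis "the densities are $C^s$" of [LRIL] is weakened to "the densities are $C^s$ or the map is $C^{s+1}$". On $\mathcal U$ the estimator need not know which holds.
2. On $\mathcal T$ the exponent improves from $2\alpha/(2\alpha+d)$ to the optimal $2\alpha/(\alpha+d-1)$. The conjecture of [LILC] holds exactly for $d\ge2$. For $d=1$ it holds up to a necessary factor $\log^3\nu$ in the privacy term.
3. On $\mathcal D$ the remaining logarithmic gaps are closed. The upper and lower bounds of [LRIL] are both improved for $d=2$, and for $d=1$ in the central model. Approximate privacy is also covered.
4. Without privacy, the logarithms in [HR] are unnecessary for $d\ge3$ on convex domains, and exactly one logarithm is necessary for $d=2$.

The polynomial lower bounds and the local $d=1$ rate on $\mathcal D$ are known; short proofs are included for completeness. The central $d=1$ lower bound is a reduction to a theorem of Harrison and Leeman [HL], stated in §5.4. All our hard instances are arbitrarily small smooth perturbations of the identity map between uniform laws. They therefore lie in the classes of [HR, LILC, LRIL] whenever that pair satisfies their norm constraints strictly.

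The upper bounds come from a deterministic inequality. Let $B=\lceil M\rceil$, so that all marginals are supported in $[-B,B]^d$. Let $\Gamma=\frac{\pi}{2B}\mathbb Z^d$. For a signed measure $\mu$, put
$$\hat\mu(k)=\int e^{-ik\cdot x}\,d\mu(x),\qquad |\mu|_N^2=\sum_{k\in\Gamma,\ |k|\le N}\frac{|\hat\mu(k)|^2}{1+|k|^2}.$$

**Theorem 2 (low-frequency stability).** Suppose $(P_0,Q_0)$ and $(P_1,Q_1)$ both lie in $\mathcal T$, or both lie in $\mathcal U$. Then for every $N\ge1$ their maps satisfy
$$\|T_0-T_1\|_{L^2(\Omega)}\lesssim |P_0-P_1|_N+|Q_0-Q_1|_N+N^{-\alpha}.$$

The stability bound of [BM], used in [LRIL], involves the full $W_2$ distances between the marginals. For rough densities, the frequencies above $N$ can contribute order $N^{-1}$ to these distances. Theorem 2 shows that they affect a smooth map only at order $N^{-\alpha}$.

## 2. Four analytic lemmas

**Smoothing.** The *spectrum* of a function is the support of its Fourier transform. Let $\mathcal B_N$ be the set of $g\in L^2(\mathbb R^d)$ with spectrum in $\{|\xi|\le N\}$.

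Fix a real even Schwartz function $K$ with $\hat K=1$ on $\{|\xi|\le2\}$ and $\hat K=0$ on $\{|\xi|\ge3\}$. For $N\ge1$ put $K_N=N^dK(N\cdot)$ and $S_Nv=K_N*v$. Then $S_N$ maps $L^2$ into $\mathcal B_{3N}$ and is uniformly bounded on $H^1$. It fixes every continuous, polynomially bounded function with spectrum in $\{|\xi|\le N\}$. Plancherel's theorem and the vanishing moments of $K$ give
$$\|S_Nv\|_{H^1}\lesssim N\|v\|_2,\qquad \|v-S_Nv\|_2\lesssim N^{-1}\|v\|_{H^1},\qquad \|v-S_Nv\|_\infty\le C_tN^{-t}\|v\|_{C^t}.\tag{1}$$

**Extension.** Let $E$ be Stein's linear extension operator from $\Omega$ to $\mathbb R^d$. It is bounded on $W^{k,p}$ for all integers $k\ge0$ and all $1\le p\le\infty$ [St, Ch. VI, Thm. 5]. It is also bounded on each $C^t$. Indeed, restriction followed by $E$ is bounded on $C^t(\mathbb R^d)$ by interpolation, and $C^t(\Omega)$ consists of restrictions of such functions by Whitney's theorem [St, Ch. VI, Thm. 4].

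The first lemma uses the familiar device of adding a convex function (compare [Ya]). We need that function to be the same for all potentials.

**Lemma 3.** There is a fixed function $\omega$, vanishing on $\Omega$, such that for every potential $\phi$ of a pair in $\mathcal T$, the function $\tilde\phi=E\phi+\omega$ satisfies
$$cI\preceq\nabla^2\tilde\phi\preceq CI\ \text{ on }\mathbb R^d,\qquad \|\nabla^2\tilde\phi\|_{C^s(\mathbb R^d)}\le C.$$
Consequently, for a constant $\Lambda\ge1$, the inverse $\chi=(\nabla\tilde\phi)^{-1}:\mathbb R^d\to\mathbb R^d$ satisfies
$$\operatorname{Lip}(\chi),\ \operatorname{Lip}(\chi^{-1}),\ \|D\chi\|_{C^s}\le\Lambda.\tag{2}$$

*Proof.* Write $\Omega_r$ for the closed $r$-neighbourhood of $\Omega$. We have $\|E\phi\|_{C^{s+2}}\lesssim1$ and $s>0$. So there is a constant $r>0$ with $\nabla^2E\phi\succeq(2M)^{-1}I$ on $\Omega_{3r}$. Choose $\tau>0$ with $\tau|x|^2\le3r^2$ on $\Omega_r$, and put
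$$\rho(x)=\operatorname{dist}(x,\Omega)^2+\tau|x|^2-4r^2 .$$
This function is $2\tau$-strongly convex and has a Lipschitz gradient. It is nonpositive on $\Omega_r$ and positive off $\Omega_{2r}$.

Let $\omega_0$ be the convolution of $\max(\rho,0)$ with a smooth probability density supported in the ball of radius $r$. Then $\omega_0$ is smooth and convex, and it vanishes on $\Omega$. Off $\Omega_{3r}$ it equals the corresponding convolution of $\rho$. Hence $\nabla^2\omega_0\succeq2\tau I$ there, and every derivative of $\omega_0$ of order at least two is bounded on $\mathbb R^d$. Take $\omega$ to be a large constant multiple of $\omega_0$.

The Hessian bounds make $\nabla\tilde\phi$ a bi-Lipschitz bijection of $\mathbb R^d$. The last bound in (2) follows by repeatedly differentiating $D\chi=(\nabla^2\tilde\phi)^{-1}\circ\chi$. ∎

The next lemma is the key estimate. It says that a smooth change of variables enlarges the spectrum only by a constant factor, up to an error of order $N^{-\alpha}$. It is in the spirit of Alinhac's paracomposition [Al]; we give a direct proof.

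**Lemma 4.** If $\chi$ satisfies (2), $N\ge1$ and $g\in\mathcal B_N$, then
$$\|g\circ\chi-S_{\Lambda N}(g\circ\chi)\|_{L^2(\mathbb R^d)}\lesssim N^{-\alpha}\|\nabla g\|_2 .$$

*Proof.* Put
$$W(x)=\int N^d(1+N|x-v|)^{-d-1}|\nabla g(v)|\,dv.$$
Young's inequality gives $\|W\|_2\lesssim\|\nabla g\|_2$. Differentiate $\nabla g=K_N*\nabla g$ and use $1+N|x-v|\le(1+N|w|)(1+N|x+w-v|)$. This gives the Peetre-type bound
$$|D^jg(x+w)|\le C_jN^{j-1}(1+N|w|)^{d+1}W(x),\qquad j\ge1.\tag{3}$$

Fix $y$, and set $x=\chi(y)$, $A=D\chi(y)$ and $m=\lceil\alpha\rceil$. Taylor's formula gives, for all $z\in\mathbb R^d$,
$$\chi(y+z)=x+Az+V(z)+O(|z|^\alpha).$$
Here $V$ is a polynomial with bounded coefficients whose terms have degrees $2,\dots,m-1$. It is zero if $m=2$. With $\sigma=1+N|z|$, we have
$$|V(z)|\lesssim N^{-2}\sigma^m,\qquad |z|^\alpha\le N^{-\alpha}\sigma^m .$$
Define
$$F_y(z)=\sum_{j=0}^{m-1}\frac1{j!}D^jg(x+Az)[V(z),\dots,V(z)].$$
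The points $x+Az$, $x+Az+V(z)$ and $\chi(y+z)$ all lie within $CN^{-1}\sigma^m$ of $x$. Apply Taylor's formula to $g$ between the first two, and the mean value inequality between the last two. By (3),
$$|g(\chi(y+z))-F_y(z)|\lesssim\big(N^{m-1}|V(z)|^m+|z|^\alpha\big)\sigma^{m(d+1)}W(x)\lesssim N^{-\alpha}\sigma^{m(m+d+1)}W(x).\tag{4}$$

Each function $z\mapsto\partial^\beta g(x+Az)$ is bounded and has spectrum in $\{|\xi|\le\Lambda N\}$. Multiplication by a polynomial does not enlarge the spectrum. Therefore
$$\int K_{\Lambda N}(z)F_y(z)\,dz=F_y(0)=g(\chi(y)).$$
Integrating (4) against $|K_{\Lambda N}(z)|$ now gives
$$|S_{\Lambda N}(g\circ\chi)(y)-g(\chi(y))|\lesssim N^{-\alpha}W(\chi(y)).$$
Take $L^2$ norms and use that $\chi$ is bi-Lipschitz. ∎

**Lemma 5.** Let $\mu$ be a difference of two probability measures on $[-B,B]^d$. If $L\ge1$ and $G\in\mathcal B_L$, then
$$\Big|\int G\,d\mu\Big|\lesssim(|\mu|_{2L}+L^{-\alpha})\|G\|_{H^1}.$$

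*Proof.* Fix $\zeta\in C_c^\infty((-2B,2B)^d)$ equal to one on $[-B,B]^d$. Expand $\zeta G=\sum_{k\in\Gamma}c_ke^{ik\cdot x}$ on $(-2B,2B)^d$. Then
$$\int G\,d\mu=\sum_kc_k\hat\mu(-k),\qquad \sum_k(1+|k|^2)|c_k|^2\lesssim\|G\|_{H^1}^2.$$
Cauchy–Schwarz handles the terms with $|k|\le2L$.

The coefficient $c_k$ is a constant multiple of $(\hat\zeta*\hat G)(k)$. So for $|k|>2L$ and every $b$, we have $|c_k|\le C_b|k|^{-b}L^{d/2}\|G\|_2$. Sum this bound with $b=\alpha+3d/2$, using $|\hat\mu|\le2$. ∎

**Lemma 6.** Let $N\ge1$, $\eta\ge N^{-\alpha}$ and $\|w\|_{C^s(\Omega)}\lesssim1$. Suppose that $|\int_\Omega gw|\lesssim\eta\|g\|_{H^1}$ for all $g\in\mathcal B_{3N}$. Then $|\int_\Omega vw|\lesssim\eta\|v\|_{H^1(\Omega)}$ for all $v\in H^1(\Omega)$.

*Proof.* Take $g=S_NEw$. By (1),
$$\|w\|_2^2=\int_\Omega gw+\int_\Omega(w-g)w\lesssim(N\eta+N^{-s})\|w\|_2 .$$
Thus $\|w\|_2\lesssim N\eta$. Now split $Ev=S_NEv+(Ev-S_NEv)$. The hypothesis handles the first part. The second contributes at most $CN^{-1}\|v\|_{H^1}\|w\|_2$. ∎

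## 3. Proof of Theorem 2

Put $C_0=18\Lambda$ and
$$\Delta=\|T_0-T_1\|_{L^2(\Omega)},\qquad \eta=|P_0-P_1|_{C_0N}+|Q_0-Q_1|_{C_0N}+N^{-\alpha}.$$
We show that $\Delta\lesssim\eta$ for all $N\ge1$. Replacing $N$ by $N/C_0$ then proves the theorem for $N\ge C_0$. For smaller $N$ it is trivial.

By symmetry there are three cases:

- (A) both pairs lie in $\mathcal T$;
- (B) $(P_0,Q_0)\in\mathcal D$, $(P_1,Q_1)\in\mathcal T$ and $T_1(\Omega)=\Omega$;
- (C) both pairs lie in $\mathcal D$.

Extend both potentials by Lemma 3 in case (A), and only $\phi_1$ in case (B), keeping their names. Let
$$\chi=(\nabla\phi_1)^{-1},\qquad R=\chi_\#Q_0,\qquad u=\phi_1-\phi_0.$$
In cases (B) and (C), $\chi$ maps $\Omega$ onto $\Omega$, and $u$ is needed only on $\Omega$. Poincaré's inequality gives $\|u\|_{H^1(\Omega)}\lesssim\Delta$. Since $\chi_\#Q_1=P_1$, every test function $v$ satisfies
$$\int v\,d(P_0-R)=\int v\,d(P_0-P_1)-\int v\circ\chi\,d(Q_0-Q_1).\tag{5}$$

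**Step 1: coercivity.** This is a form of the strong convexity argument in [HR, MBNW, BM]. For $x\in\Omega$, let $y=T_0(x)$ and $x^*=\chi(y)$. Then $\nabla\phi_0(x)=y=\nabla\phi_1(x^*)$, so
$$\begin{aligned}u(x)-u(x^*)={}&[\phi_1(x)-\phi_1(x^*)-y\cdot(x-x^*)]\\&+[\phi_0(x^*)-\phi_0(x)-y\cdot(x^*-x)]\ \gtrsim\ |x-x^*|^2 .\end{aligned}$$
Also $T_1(x)-T_0(x)=\nabla\phi_1(x)-\nabla\phi_1(x^*)$. Since $x^*$ has law $R$ when $x\sim P_0$, we get
$$|x-x^*|\asymp|T_1(x)-T_0(x)|,\qquad \Delta^2\lesssim\int u\,d(P_0-R).\tag{6}$$

**Step 2: low frequencies of $P_0-R$ in cases (A) and (B).** Let $g\in\mathcal B_{3N}$ and $G=S_{3\Lambda N}(g\circ\chi)$. Then $G\in\mathcal B_{9\Lambda N}$ and $\|G\|_{H^1}\lesssim\|g\|_{H^1}$. Since $\|q_0-q_1\|_2\lesssim1$, Lemma 4 gives
$$\Big|\int(g\circ\chi-G)\,d(Q_0-Q_1)\Big|\lesssim N^{-\alpha}\|g\|_{H^1}.$$
Use (5), and apply Lemma 5 to $g$ and to $G$. We obtain
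$$\Big|\int g\,d(P_0-R)\Big|\lesssim\eta\|g\|_{H^1}\qquad\text{for all }g\in\mathcal B_{3N}.\tag{7}$$

**Step 3: conclusion.** By (6), it suffices to show that $\int u\,d(P_0-R)\lesssim\eta\Delta$.

*Case (A).* The function $\omega$ cancels, so $u=E(u|_\Omega)$. Hence $\|u\|_{H^1(\mathbb R^d)}\lesssim\Delta$ and $\|\nabla u\|_{C^\alpha(\mathbb R^d)}\lesssim1$. By (7), $S_Nu$ contributes $O(\eta\Delta)$. The remainder $h=u-S_Nu$ has $\|\nabla h\|_\infty\lesssim N^{-\alpha}$ by (1). Thus
$$\Big|\int h\,d(P_0-R)\Big|=\Big|\int\big(h(x)-h(x^*)\big)\,dP_0(x)\Big|\lesssim N^{-\alpha}\int|x-x^*|\,dP_0\lesssim\eta\Delta .$$

*Case (B).* The measure $R$ has density $(q_0\circ T_1)\det DT_1$ on $\Omega$, which is bounded in $C^s$. By (7), Lemma 6 applies to the density of $P_0-R$. Take $v=u$.

*Case (C).* By Lemma 5, Lemma 6 applies to $p_0-p_1$ and to $q_0-q_1$. Use (5) with $v=u$, together with $\|u\circ\chi\|_{H^1(\Omega)}\lesssim\|u\|_{H^1(\Omega)}$. ∎

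## 4. Upper bounds

Choose
$$N=2^J\asymp\min\{n^{1/(2s+d)},\ \nu^{1/(s+d)}\}.$$
We privately estimate the Fourier coefficients of both marginals up to frequency $N$. We describe the release for the sample $X_1,\dots,X_n$ from $P$. The other sample is treated in the same way with independent noise. Each individual belongs to only one sample, so no budget is split between the samples.

### 4.1 Features with bounded $\ell_1$ norm

For $|\xi|\le1$, Poisson summation gives
$$\sum_{m\in\mathbb Z^d}K(t-m)e^{-i\xi\cdot m}=e^{-i\xi\cdot t}\sum_{l\in\mathbb Z^d}\hat K(2\pi l-\xi)e^{2\pi il\cdot t}=e^{-i\xi\cdot t}.$$
For $0\le j\le J$, let $Z_j=2^{-j}\mathbb Z^d\cap[0,4B)^d$. This grid has $O(2^{jd})$ points. Define $a_j(x)\in\mathbb R^{Z_j}$ by
$$a_j(x)_z=\sum_{l\in\mathbb Z^d}K\big(2^j(x-z-4Bl)\big).$$
With $A_0=\sup_t\sum_m|K(t-m)|<\infty$, we have
$$\|a_j(x)\|_1\le A_0,\qquad e^{-ik\cdot x}=\sum_{z\in Z_j}a_j(x)_ze^{-ik\cdot z}\quad(k\in\Gamma,\ |k|\le2^j).\tag{8}$$

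Let $\Gamma_0=\{k\in\Gamma:|k|\le1\}$, and $\Gamma_j=\{k\in\Gamma:2^{j-1}<|k|\le2^j\}$ for $j\ge1$. Then
$$\sum_{k\in\Gamma_j}(1+|k|^2)^{-1}\lesssim2^{j(d-2)}.$$
Each mechanism below produces unbiased estimates $\bar a_j$ of $\mathbb Ea_j(X)$. For $k\in\Gamma_j$ we set
$$\tilde P(k)=\sum_{z\in Z_j}(\bar a_j)_ze^{-ik\cdot z}.$$
By (8), this is unbiased for $\hat P(k)$. Write $|\tilde P-P|_N$ for the seminorm of the coefficient array $\tilde P(k)-\hat P(k)$. We claim that
$$\mathbb E|\tilde P-P|_N^2\lesssim r_n+\Pi.\tag{9}$$

### 4.2 The mechanisms

Working in a Hilbertian negative norm follows Divol [Di]. Unequal budgets across scales are standard; see for example [HVZ].

**Laplace release.** Take weights $w_j>0$ with $\sum_jw_j\le1$.

- In the central model, add independent Laplace noise of scale $2A_0/(n\varepsilon w_j)$ to each coordinate of $n^{-1}\sum_ia_j(X_i)$.
- In the local model, each individual adds such noise, with scale $2A_0/(\varepsilon w_j)$, to $a_j(X_i)$. The reports are then averaged.

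Both releases are $\varepsilon$-private, by (8) and composition. In both, $\tilde P(k)$ has variance $\lesssim n^{-1}+2^{jd}(\nu w_j)^{-2}$ for $k\in\Gamma_j$. Hence
$$\mathbb E|\tilde P-P|_N^2\lesssim\frac1n\sum_{j\le J}2^{j(d-2)}+\frac1{\nu^2}\sum_{j\le J}\frac{2^{2j(d-1)}}{w_j^2}.\tag{10}$$
The first term is $O(r_n)$ in every dimension.

For $d\ge2$, take $w_j=2^{(j-J)/2}/4$. The second term is then $\lesssim N^{2d-2}\nu^{-2}\lesssim\nu^{-2\alpha/(s+d)}$, which proves (9).

For $d=1$, take $w_j=1/(J+1)$. The second term is $O(\nu^{-2}\log^3\nu)$. This proves (9) in the central model when $\log(e\varepsilon/\delta)\ge\log\nu$, in particular when $\delta=0$.

**Central model, $d=1$, $\delta>0$.** Put $\ell=\log(e\varepsilon/\delta)\ge1$ and $\varrho=\varepsilon/(3\sqrt\ell)$. The vector of all the empirical features has $\ell_2$ sensitivity at most $2A_0\sqrt{J+1}/n$. Add independent Gaussian noise whose standard deviation is this bound divided by $\varrho$.

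The privacy loss has the law of $\varrho_1Z+\varrho_1^2/2$, where $Z$ is standard normal and $\varrho_1\le\varrho$. Since $\varrho^2\le\varepsilon$, the additive privacy parameter is
$$\mathbb E\big(1-e^{\varepsilon-\varrho_1Z-\varrho_1^2/2}\big)_+\le\mathbb E(\varrho Z-\varepsilon/2)_+\le\varrho\, e^{-\varepsilon^2/(8\varrho^2)}\le\varepsilon e^{-\ell}\le\delta .$$
Each coordinate has noise variance $O((J+1)\ell/\nu^2)$. So the second term of (10) is replaced by $O((J+1)^2\ell/\nu^2)$. This proves (9) in the remaining central case.

**Local model, $d=1$.** We sample one level per individual, as in [CKS, LCH]. Independently of the data, each individual picks level $j$ with probability
$$w_j\asymp(J+1)^{-1}+2^{-j/2}.$$
The individual reports $j$, together with $a_j(X_i)$ plus Laplace noise of scale $2A_0/\varepsilon$. This is $\varepsilon$-private and non-interactive.

Let $\bar a_j$ be the sum of the level-$j$ reports divided by $nw_j$. For $k\in\Gamma_j$, the variance of $\tilde P(k)$ is $\lesssim(1+2^j\varepsilon^{-2})/(nw_j)$. Therefore
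$$\mathbb E|\tilde P-P|_N^2\lesssim\sum_{j\le J}\frac{2^{-j}+\varepsilon^{-2}}{nw_j}\lesssim\frac1n+\frac{(J+1)^2}{\nu^2}.$$
This completes the proof of (9). The local bounds did not use $\varepsilon\le1$.

### 4.3 The estimator

Let $\mathcal C$ be one of the three classes. The Fourier coefficients up to frequency $N$ range over a bounded subset of a finite-dimensional space. So $\mathcal C$ contains a finite $N^{-\alpha}$-net for the pseudometric $|P_0-P_1|_N+|Q_0-Q_1|_N$.

Let $(P_1,Q_1)$ be the first element of this net minimizing $|\tilde P-P_1|_N+|\tilde Q-Q_1|_N$, and let $\hat T$ be its transport map. This is a measurable post-processing of the release, so it is private.

Put $\mathcal E=|\tilde P-P|_N+|\tilde Q-Q|_N$. The triangle inequality gives
$$|P_1-P|_N+|Q_1-Q|_N\le2\mathcal E+N^{-\alpha}.$$
By Theorem 2, (9) and the choice of $N$,
$$\mathbb E\|\hat T-T\|_{L^2(P)}^2\lesssim\mathbb E\,\mathcal E^2+N^{-2\alpha}\lesssim r_n+\Pi .$$
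For central privacy with $\varepsilon=1$ and $\delta=0$, we have $\Pi\lesssim r_n$. This gives the bound $r_n$ for central $\varepsilon\ge1$ and without privacy. All upper bounds in Theorem 1 are proved. ∎

## 5. Lower bounds

All pairs in this section lie in $\mathcal D\cap\mathcal T$, and $Q$ is always uniform on $\Omega$.

### 5.1 Tools

Take finitely many $\psi_i\in C_c^\infty(\operatorname{int}\Omega)$. For a binary vector $\theta$, put
$$T_\theta=\mathrm{id}+\sum_i\theta_i\nabla\psi_i,\qquad p_\theta=\det DT_\theta .$$
Suppose that
$$\max_\theta\Big\|\sum_i\theta_i\psi_i\Big\|_{C^{s+2}}\ \text{ is at most a sufficiently small constant.}\tag{11}$$
Then $T_\theta$ is the gradient of a strongly convex function on $\mathbb R^d$, and it is the identity outside $\Omega$. It is therefore a diffeomorphism of $\Omega$, and it pushes $p_\theta$ to $Q$. The pair lies in $\mathcal D\cap\mathcal T$, and $p_\theta\ge1/2$.

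Write $\theta^i$ for $\theta$ with bit $i$ flipped. Pointwise,
$$|p_\theta-p_{\theta^i}|\lesssim|\nabla^2\psi_i|.\tag{12}$$
Let $\mathbb M_\theta$ be the law of the output, or of the full transcript in the local model. If the $\nabla\psi_i$ are orthogonal in $L^2(U)$ for some $U\subset\Omega$, then Bessel's inequality and Assouad's lemma give
$$\max_\theta\mathbb E_\theta\|\hat T-T_\theta\|^2_{L^2(P_\theta)}\gtrsim\sum_i\|\nabla\psi_i\|_{L^2(U)}^2\ \operatorname{avg}_\theta\big(1-\mathrm{TV}(\mathbb M_\theta,\mathbb M_{\theta^i})\big).\tag{13}$$

We use three standard comparisons between the output laws $\mathbb M,\mathbb M'$ under source densities $p,p'\ge1/2$.

**(a) Any estimator.** By data processing, $\mathrm{KL}(\mathbb M\|\mathbb M')\le2n\|p-p'\|_2^2$.

**(b) Central privacy.** With $t=\frac12\|p-p'\|_1$, every event $S$ satisfies
$$\mathbb M(S)\le e^{2\nu t}\big(\mathbb M'(S)+nt\delta\big).\tag{14}$$
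To see this, change the law of one observation at a time. Let $h(x)$ be the probability of $S$ given that this observation equals $x$. Privacy gives $\sup h\le e^\varepsilon\inf h+\delta$. Hence
$$\int h(p-p')\le t(\sup h-\inf h)\le t\Big(2\varepsilon\int hp'+\delta\Big).$$
Iterating $n$ times proves (14). Since $\delta\le\varepsilon$, the total variation distance is at most $1/2$ when $\nu t$ is below a small constant.

**(c) Local privacy** (compare [DJW]). Condition on the earlier reports. The next channel has a density $\kappa_z(x)\in[e^{-\varepsilon},e^\varepsilon]$ with respect to its output law $\lambda(dz)$ at a fixed input. Bounding KL by $\chi^2$, the conditional divergence for an individual in the first sample is at most
$$e\int\langle\kappa_z-1,\ p-p'\rangle_{L^2(\Omega)}^2\,\lambda(dz),\qquad\text{where }|\kappa_z-1|\le2\varepsilon.\tag{15}$$
Individuals in the second sample contribute zero. The chain rule gives $\mathrm{KL}(\mathbb M\|\mathbb M')\lesssim\nu^2\|p-p'\|_1^2$.

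Below, $c>0$ is a sufficiently small constant.

### 5.2 The polynomial terms

As in [HR, LILC, LRIL], take $\asymp h^{-d}$ disjointly supported bumps
$$\psi_i=c\,h^{s+2}\psi\big((\cdot-x_i)/h\big),$$
where $\psi\in C_c^\infty$ is fixed and nonzero. The $j$-th derivatives of any subsum are $O(ch^{s+2-j})$, so (11) holds by interpolation. We have $\sum_i\|\nabla\psi_i\|_2^2\asymp c^2h^{2\alpha}$. By (12),
$$\|p_\theta-p_{\theta^i}\|_2^2\lesssim c^2h^{2s+d},\qquad \|p_\theta-p_{\theta^i}\|_1\lesssim c\,h^{s+d}.$$
Apply (13), using Pinsker's inequality where needed.

- With $h=n^{-1/(2s+d)}$, (a) gives the lower bound $n^{-2\alpha/(2s+d)}$.
- With $h=\nu^{-1/(s+d)}$, (b) or (c) gives $\nu^{-2\alpha/(s+d)}$.
- With a single fixed bump of amplitude $cn^{-1/2}$, (a) gives $n^{-1}$.

### 5.3 The logarithm in dimension two

Fix a closed square $U\subset\operatorname{int}\Omega$ of side $b$, parallel to the axes. Fix $\vartheta\in C_c^\infty(\operatorname{int}\Omega)$ equal to one on $U$. Put $L=\lfloor n^{1/(2s+4)}\rfloor$ and
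$$\psi_k(x)=c\,n^{-1/2}|k|^{-2}\vartheta(x)\cos(2\pi k\cdot x/b),\qquad k\in\{1,\dots,L\}^2 .$$
Then $\sum_k\|\psi_k\|_{C^{s+2}}\lesssim cn^{-1/2}L^{s+2}\le c$, so (11) holds.

The gradients are orthogonal on $U$, with squared norms $\asymp c^2/(n|k|^2)$. By (12), $\|p_\theta-p_{\theta^k}\|_2^2\lesssim c^2/n$. So by (a), all total variation distances in (13) are at most $1/2$. Every estimator, private or not, therefore has maximal risk
$$\gtrsim\frac1n\sum_{k\in\{1,\dots,L\}^2}|k|^{-2}\asymp\frac{\log n}n .$$

### 5.4 Dimension one, central privacy

We use the case $\varepsilon=1$ of [HL, Theorem 1].

> **Theorem (Harrison–Leeman).** There are universal constants $c_1,m_0>0$ with the following property. Let $m\ge m_0$ and $0\le\delta_1\le1/4$. Every $(1,\delta_1)$-DP mechanism $\mathcal A:\{0,1\}^m\to\mathbb R^m$, with access to its whole input, satisfies
> $$\max_\theta\ \mathbb E\,\frac1m\sum_{i=1}^m\Big(\mathcal A(\theta)_i-\sum_{l\le i}\theta_l\Big)^2\ge c_1\log^2m\,\big(1+\min\{\log m,\log(1/\delta_1)\}\big).$$

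Use coordinates in which $\Omega=[0,1]$. Put $m=\lfloor\nu^{1/(s+2)}\rfloor$ and $a=1/(8\nu)$. Fix a probability density $\beta\in C_c^\infty((0,1))$, and define
$$b_0(x)=2\beta(2x-1),\qquad b_i(x)=4m\,\beta(4mx-2i+2)\quad(1\le i\le m),$$
$$p_\theta=1+a\sum_{i=1}^m\theta_i(b_i-b_0).$$
The transport map to the uniform law is $T_\theta(x)=\int_0^xp_\theta$. Since $\|p_\theta-1\|_{C^s}\lesssim am^{s+1}\to0$, these pairs lie in $\mathcal D\cap\mathcal T$ for large $\nu$. On the interval $I_i=[\frac{2i-1}{4m},\frac{2i}{4m}]$,
$$T_\theta(x)=x+a\sum_{l\le i}\theta_l .$$

Let $\hat T$ be any $(\varepsilon,\delta)$-DP estimator. We may clip it to $[0,1]$. Given $\theta$, simulate the two samples from $(P_\theta,Q)$, run $\hat T$, and output
$$\mathcal A(\theta)_i=\frac{4m}a\int_{I_i}(\hat T(x)-x)\,dx .$$
Flipping one bit changes $P_\theta$ by exactly $a$ in total variation. By (14), $\mathcal A$ is $(\frac14,\,e^{1/4}\delta/(8\varepsilon))$-DP, and hence $(1,\delta/(4\varepsilon))$-DP.

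By Jensen's inequality, the mean squared error of $\mathcal A$ is at most $4a^{-2}\,\mathbb E\|\hat T-T_\theta\|_{L^2[0,1]}^2$. The quoted theorem now gives maximal risk
$$\gtrsim\nu^{-2}\log^2\nu\cdot\min\{\log\nu,\log(e\varepsilon/\delta)\}.$$

### 5.5 Dimension one, local privacy

This bound and the choice of amplitudes are due to [LCH]. We give a short version for our classes.

Take an interval $U$ of length $b$ and a cutoff $\vartheta$ as in §5.3. Put $L=\lfloor\nu^{1/(s+2)}\rfloor$ and
$$\psi_k=t_kk^{-2}\vartheta(x)\cos(2\pi kx/b),\qquad t_k^2=c\,k\,\nu^{-2}\log L,\qquad 1\le k\le L .$$
Condition (11) holds because $\sum_kt_kk^s\lesssim\nu^{-1}L^{s+3/2}\sqrt{\log L}\to0$.

Here $p_\theta=1+\sum_k\theta_k\psi_k''$. Expanding $\psi_k''$ by the product rule and applying Bessel's inequality on each period gives
$$\sum_kt_k^{-2}\langle v,\psi_k''\rangle^2\lesssim\|v\|_2^2\qquad\text{for all }v\in L^2(\Omega).$$
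Write $\mathrm{KL}_k=\mathrm{KL}(\mathbb M_\theta\|\mathbb M_{\theta^k})$. In the chain rule for $\mathrm{KL}_k$, the history has its law under $\mathbb M_\theta$, whatever $k$ is. So we may sum (15) over $k$ and obtain $\sum_kt_k^{-2}\mathrm{KL}_k\lesssim\nu^2$. Equivalently,
$$\sum_k\mathrm{KL}_k/k\lesssim c\log L .$$
Pinsker's inequality gives $1-\mathrm{TV}\ge\frac12-\frac14\mathrm{KL}$. For small $c$, (13) therefore bounds the maximal risk below by a constant times
$$\frac{c\log L}{\nu^2}\ \operatorname{avg}_\theta\sum_{k\le L}\frac1k\Big(\frac12-\frac{\mathrm{KL}_k}4\Big)\gtrsim\frac{\log^2\nu}{\nu^2}.$$

Together, §§5.2–5.5 give the lower bound $r_n$ for all estimators and the lower bound $\Pi$ for all private ones. This completes the proof of Theorem 1. ∎

## 6. Scope

As in [LRIL], the smoothness $s$ is assumed known. The final selection step also uses $M$. The private release is explicit, but the selection is a finite search, and we make no claim about its running time. In the local model, optimality is proved only for $\varepsilon\le1$.
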